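# On the scaling of polarizing networks: The optimality of Arıkan's wiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polar code connects copies of one $2\times2$ kernel in one particular way. We ask whether any other way of connecting them does better. We allow every network in which each kernel combines two independent channels. The depth and the wiring are arbitrary and may depend on the channel $W$, the rate $R$ and the length $N=2^n$. We prove that, under successive cancellation decoding, every such code satisfies
$$\log(-\log \mathbb P_e)\le \frac n2+\frac{\sqrt n}{2}\,Q^{-1}\!\Big(\frac{R}{I(W)}\Big)+o(\sqrt n).$$
This is the law that Hassani and Urbanke found for polar codes, so Arıkan's wiring is optimal in both terms. We also prove that error probability $2^{-N^\beta}$, $\beta<\frac12$, forces a gap to capacity of at least $N^{-(1-h_2(\beta))-o(1)}$, and that no network has a scaling exponent below $3.409$ on any binary memoryless symmetric channel. On erasure channels, for wirings that do not depend on the erasure probability, the bound improves to $3.588$ on average. Polar codes have exponent about $3.627$ there.

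## I. Introduction

Throughout, $W$ is a binary memoryless symmetric (BMS) channel with capacity $0<I(W)<1$. For a BMS channel $V$, let $Z(V)$ be its Bhattacharyya parameter, $P_e(V)$ its bit error probability, and $H(V)=1-I(V)$. We write $\log$ for the binary logarithm, $h_2$ for the binary entropy function and $Q$ for the standard normal tail.

Arıkan's kernel [1] turns two independent BMS channels $V_1,V_2$ into a worse channel $V^-$ and a better channel $V^+$. The channel $V^-$ is degraded with respect to both $V_i$, and both $V_i$ are degraded with respect to $V^+$. We use the following standard facts [1], [2, Ch. 4]:
$$I(V^-)+I(V^+)=I(V_1)+I(V_2),\qquad Z(V^+)=Z(V_1)Z(V_2),\qquad H(V^+)\ge H(V_1)H(V_2),\tag{1}$$
$$H(V)\le Z(V),\qquad H(V)\le h_2(P_e(V)),\qquad P_e(V)\ge Z(V)^2/4.\tag{2}$$

A **network** on $N$ uses of $W$ is built as follows. Start with $N$ wires, the $j$-th of which carries the $j$-th code bit. A *gate* takes two of the current wires, carrying bits $c_1,c_2$, and replaces them by a minus wire carrying $c_1\oplus c_2$ and a plus wire carrying $c_2$. The $N$ wires that remain after the last gate are the *outputs*.

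Each wire has a *cone*. The cone of the $j$-th initial wire is $\{j\}$. Both wires leaving a gate get the union of the cones of the two wires entering it. We impose a single condition:

> The two wires entering a gate have disjoint cones.

A **network code** of rate $R$ places information on a set $\mathcal I$ of $NR$ outputs and freezes the others. The length $N$ is any integer, and $n=\log N$.

The successive cancellation (SC) decoder passes log-likelihood ratios through the gates by Arıkan's two rules, and decides the outputs in an order that makes this possible. Suppose that a genie supplies all earlier decisions. The cone condition then says that the two messages entering a gate are independent. Hence every wire $w$ carries a BMS channel, and each gate acts as $(V_1,V_2)\to(V^-,V^+)$. We write $I_w,H_w,Z_w,P_w$ for the parameters of this channel. The SC decoder is correct exactly when the genie-aided decoder is, so its block error probability satisfies
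$$\mathbb P_e\ \ge\ \max_{w\in\mathcal I}P_w\ \ge\ \max_{w\in\mathcal I}Z_w^2/4.\tag{3}$$

**Remark 1.** Polar codes are network codes. So are interleaved polar codes [3], constructions that sort or skip channels between stages [4], and the slow polarization of [5]. Punctured and shortened polar codes are included too, because a gate with a useless or a perfect input only passes its other input through. A network need not be layered, may combine channels of very different quality, and may have depth far above $n$.

Arıkan and Telatar [6] showed that the error probability of polar codes is $2^{-N^{1/2+o(1)}}$. Hassani and Urbanke determined its dependence on the rate.

**Theorem 2** ([7], [8]). *Fix $\xi\in\mathbb R$ and put $y=\frac n2+\frac{\xi\sqrt n}2$. In Arıkan's network, the fraction of outputs with $Z_w\le2^{-2^y}$ tends to $I(W)Q(\xi)$, and the fraction with $Z_w\ge1-2^{-2^y}$ tends to $(1-I(W))Q(\xi)$. For polar codes of rate $0<R<I(W)$,*
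$$\log(-\log\mathbb P_e)=\frac n2+\frac{\sqrt n}{2}\,Q^{-1}\!\Big(\frac R{I(W)}\Big)+o(\sqrt n).$$

The other basic figure of merit is the scaling exponent $\mu$, defined by $I(W)-R\approx N^{-1/\mu}$. For polar codes it lies between $3.579$ [9] and $4.63$ [10] on every BMS channel. Its numerical value on the binary erasure channel (BEC) is $3.627$ [9]. Random codes have $\mu=2$ and exponentially small error probability.

The known ways to close these gaps use a more powerful decoder. Large kernels processed jointly improve both exponents [11], [12], [13]. Reed–Muller codes have optimal scaling on the BEC under MAP decoding [14]. It is natural to ask whether this extra power is needed, or whether a better arrangement of the same gates would do. The converse results that we know concern one kernel applied recursively to identical channels [7]–[9], [11]. Their proofs follow a Markov process along a path of a regular tree, and a general network has no such process.

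We show that rearranging the gates gains nothing in the regime of Theorem 2, and little in the scaling exponent. The logarithm of the cone size takes over the role of time. We construct potentials of a wire's quality and cone size that no gate can move appreciably in the designer's favour.

Two earlier ideas enter. On the BEC each wire computes a read-once formula, and single formulas of this kind were studied by Moore and Shannon [15] and by Boppana [16]. Boppana bounded their slope by $O(N^{1/3.27})$. The way we add cone sizes follows his induction, but we account for both wires leaving each gate. The use of concave test functions, and the idea of averaging over the erasure probability, come from [9].

Section II states the results and Section III proves them. Two elementary inequalities are proved in the Appendix.

## II. Main Results

All error terms are uniform over networks. They depend only on $W$ and on the parameters fixed in each statement.

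**Theorem 3.** *Fix $\xi\in\mathbb R$ and put $y=\frac n2+\frac{\xi\sqrt n}2$. In every network:*

1. *the fraction of outputs with $Z_w\le2^{-2^y}$ is at most $I(W)Q(\xi)+o(1)$;*
2. *the fraction of outputs with $Z_w\ge1-2^{-2^y}$ is at most $(1-I(W))Q(\xi)+o(1)$.*

*Consequently, for fixed $0<R<I(W)$, every network code of rate at least $R$ satisfies*
$$\log(-\log\mathbb P_e)\le\frac n2+\frac{\sqrt n}{2}\,Q^{-1}\!\Big(\frac R{I(W)}\Big)+o(\sqrt n).$$

*Discussion:* Theorem 2 matches each of these bounds. Thus Arıkan's network, which depends on neither $W$ nor $R$, is optimal for all channels and all rates at once. One might hope to reduce the Gaussian spread by pairing strong channels with weak ones, or to give extra stages to the channels that have fallen behind. Neither device improves even the second term.

The next theorem treats rates that approach capacity.

**Theorem 4.** *Fix $0<\beta<\frac12$. Every network code with $\mathbb P_e\le2^{-N^\beta}$ satisfies*
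$$I(W)-R\ \ge\ N^{-(1-h_2(\beta))-o(1)}.$$

*Discussion:* On the BEC, polar codes attain this exponent for $0.4\le\beta<\frac12$ [17]. Arıkan's wiring is therefore exactly optimal on that part of the trade-off between gap and error probability.

For the scaling exponent we use the customary design condition
$$\sum_{w\in\mathcal I}P_w\le1.\tag{4}$$
It holds whenever the union bound on $\mathbb P_e$ is nontrivial. By (3), it also holds whenever $\mathbb P_e\le1/N$.

**Theorem 5.** *Let $\mu_0=\log(8/3)/\log(4/3)=3.409\ldots$ In every network,*
$$\frac1N\sum_{\text{outputs }w}H_w(1-H_w)\ \ge\ N^{-1/\mu_0-o(1)}.$$
*Every network code that obeys (4) has $I(W)-R\ge N^{-1/\mu_0-o(1)}$.*

**Theorem 6.** *Let $\chi=1-\frac1{2\ln2}$, so that $1/\chi=3.588\ldots$ Let $Z_w(z)$ be the erasure probability of wire $w$ when a given network is used on $\mathrm{BEC}(z)$. Then*
$$\frac1N\sum_{\text{outputs }w}\int_0^1Z_w(z)\big(1-Z_w(z)\big)\,dz\ \ge\ e^{-2}N^{-\chi}.$$
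*If $R(z)$ is the largest rate of a code on this network that obeys (4) on $\mathrm{BEC}(z)$, then*
$$\int_0^1\big(1-z-R(z)\big)\,dz\ \ge\ e^{-2}N^{-\chi}-\frac{2\log(eN)}N.$$

*Discussion:* The exponent $\chi$ was obtained in [9] for Arıkan's network. Theorem 6 says that this bound holds for every wiring. So a wiring that serves all erasure probabilities can improve on $3.627$ by only about one percent. By Theorem 5, a wiring tailored to one channel gains at most about six percent over that value.

We do not close these last gaps, and the best scaling exponent over all networks remains undetermined. The theorems do show that a decoder approaching $\mu=2$, or an error exponent above $\frac12$, must do more than pass one likelihood ratio per wire through gates with independent inputs.

## III. Proof of the Main Results

### A. Auxiliary potentials

Let $s_w$ be the size of the cone of $w$. By disjointness, a gate whose inputs have cone sizes $s_1,s_2$ produces two wires with cone size $s_1+s_2\le N$.

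**Lemma 7.** *A network has at most $Nn/2$ gates.*

*Proof.* The sum of $\log s_w$ over the current wires starts at $0$ and never exceeds $Nn$. Each gate increases it by $\log\big((s_1+s_2)^2/(s_1s_2)\big)\ge2$. ∎

Give each wire the coordinates
$$a_w=-\log Z_w,\qquad x_w=\log\max(a_w,n^2),\qquad t_w=\log s_w.$$
Put $x_0=2\log n$. For large $n$, every initial wire has $(x_w,t_w)=(x_0,0)$.

Let $\Phi:\mathbb R\times[0,n]\to[0,1]$ be nondecreasing in $x$ and nonincreasing in $t$. Consider $x_1\le x_2$ and $t_1,t_2,t\in[0,n]$ with $2^t=2^{t_1}+2^{t_2}$. We use the abbreviations
$$u=x_2-x_1,\qquad\rho=2^{-u},\qquad d_i=t-t_i,\qquad\sigma=2^{-d_1}=1-2^{-d_2}.$$
At least one of $d_1,d_2$ is at least $1$. Define
$$\Delta(\lambda,r)=\lambda\big[\Phi(x_1,t)-\Phi(x_1,t_1)\big]+\Phi\big(x_2+\log(1+r),t\big)-\Phi(x_2,t_2).$$
For $0<c\le1$ and $\kappa\ge0$, call $\Phi$ **$(c,\kappa)$-admissible** if in all such configurations:

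- **(A)** $\Delta(1,\rho)\le\kappa$ whenever $\rho\ge c^2$;
- **(B)** $\Delta(\lambda,r)\le0$ whenever $0\le\lambda\le1$ and $0\le r\le c\lambda\sqrt\rho$.

Condition (B) gives $\Delta(1,\rho)\le0$ when $\rho\le c^2$. Hence $\Delta(1,\rho)\le\kappa$ for every $\rho$.

**Lemma 8.** *If $\Phi$ is $(c,\kappa)$-admissible and $n$ is large enough in terms of $c$ and $W$, then every network satisfies*
$$\sum_{\text{outputs }w}I_w\,\Phi(x_w,t_w)\ \le\ N\,I(W)\,\Phi(x_0,0)+\frac{Nn}2\Big(\kappa+2^{1-cn^2/2}\Big).$$

*Proof.* By Lemma 7, it suffices to show that one gate increases $\sum_wI_w\Phi(x_w,t_w)$ by at most $\kappa+2^{1-cn^2/2}$. Label its inputs so that $a_1\le a_2$. By (1), (2) and degradation,
$$a^-\le a_1,\qquad a^+=a_1+a_2,\qquad I^-\le I_1,\qquad I_i\ge1-2^{-a_i}.$$

*Case 1: $a_1\ge cn^2/2$.* We have $x^-\le x_1$ and $x^+\le x_2+\log(1+\rho)$. Both $I_i$ are at least $1-2^{-cn^2/2}$. So the increase is at most $\Delta(1,\rho)+2^{1-cn^2/2}$.

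*Case 2: $a_1<cn^2/2$ and $a_2\le n^2/2$.* All four wires have $x=x_0$. Capacity is conserved and $\Phi$ is nonincreasing in $t$, so there is no increase.

*Case 3: $a_1<cn^2/2$ and $a_2>n^2/2$.* Now $x^-=x_1=x_0$, and $x^+\le x_2+\log(1+r)$ with $r=\rho a_1/n^2$. Since $I_1\ge\frac12\min(a_1,1)$, we have $a_1/n^2\le cI_1$ as soon as $n^2\ge2/c$. Thus $r\le cI_1\sqrt\rho$. Using $I^-\le I_1$ and $I^+\le1\le I_2+2^{-n^2/2}$, the increase is at most $\Delta(I_1,r)+2^{-n^2/2}$. By (B), this is at most $2^{-n^2/2}$. ∎

### B. Proof of Theorem 3

**1) The potential.** Fix $K\ge1$, let $f(z)=1/(1+e^{-Kz-\sqrt K})$, and let $G$ be a standard normal variable. Define
$$\Phi(x,t)=\mathbb E\,f\!\left(\frac{x-y+\frac12(n-t)+\frac12\sqrt{n-t}\;G}{\sqrt n}\right).$$
Put $\delta=K/\sqrt n$ and take $n$ so large that $\delta\le\frac14$. The function $f$ satisfies $0<f'\le K$, $|f''|\le Kf'$ and $|f'''|\le K^2f'$. Therefore
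$$0<\Phi_x\le\delta,\qquad|\Phi_{xx}|\le\delta\,\Phi_x,\qquad|\Phi_{xxx}|\le\delta^2\,\Phi_x.\tag{5}$$
In particular, $\ln\Phi_x$ is $\delta$-Lipschitz in $x$. For $d\ge0$,
$$\Phi(x,t-d)=\mathbb E\,\Phi\big(x+\tfrac d2+\tfrac{\sqrt d}2G,\ t\big).\tag{6}$$
Hence $\Phi_t=-\frac12\Phi_x-\frac18\Phi_{xx}\le-\frac13\Phi_x$. So $\Phi$ has the required monotonicity, and
$$\Phi(x,t-1)\ \ge\ \Phi(x+\tfrac13,t).\tag{7}$$
We show that $\Phi$ is $(\frac1{16},O(\delta^3))$-admissible.

**2) Condition (B).** Let $g=\log(1+r)$. Then $g\le\frac\lambda8\,2^{-u/2}$.

If $d_2\ge1$, then (7) gives $\Phi(x_2+g,t)\le\Phi(x_2,t_2)$, and so $\Delta(\lambda,r)\le0$.

Otherwise $d_1\ge1$. By (7) and the Lipschitz bound,
$$\Phi(x_1,t_1)-\Phi(x_1,t)\ \ge\ \tfrac14\,\Phi_x(x_1,t).$$
On the other hand,
$$\Phi(x_2+g,t)-\Phi(x_2,t_2)\ \le\ g\,e^{\delta(u+1)}\,\Phi_x(x_1,t)\ \le\ \tfrac\lambda4\,\Phi_x(x_1,t).$$
Again $\Delta(\lambda,r)\le0$.

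**3) Condition (A).** Here $0\le u\le8$. Put $g=\log(1+2^{-u})\le1$. Decreasing $d_1$ or $d_2$ with $t$ fixed can only increase $\Delta$. So if one of them exceeds $4$, we may replace $(d_1,d_2)$ by $(4,0)$ or $(0,4)$.

All displacements are now bounded. Apply (6) and expand around $(x_1,t)$, using (5) for the remainder. This gives
$$\Delta(1,\rho)\ \le\ -L\,\Phi_x+S\,\Phi_{xx}+O(\delta^2\Phi_x),$$
where the derivatives are taken at $(x_1,t)$ and
$$L=\frac{d_1+d_2}2-g,\qquad S=\frac{(u+g)^2}2-\frac{d_1^2}8-\frac{(u+d_2/2)^2}2-\frac{d_1+d_2}8.$$

We claim that $|S|\le C\sqrt L$ for an absolute constant $C$. If $(d_1,d_2)$ was replaced, this holds because $L\ge1$ and $S$ is bounded. Otherwise $\sigma\in[\frac1{16},\frac{15}{16}]$, and
$$d_1+d_2-2=-\log\big(4\sigma(1-\sigma)\big)\ge(2\sigma-1)^2.$$
Also $1-g\ge c_1u$ on $[0,8]$ for an absolute $c_1>0$. So $L\ge\frac12(2\sigma-1)^2+c_1u$. The quantity $S$ is a Lipschitz function of $(u,\sigma)$, and it vanishes at $u=0$, $\sigma=\frac12$, where $g=d_1=d_2=1$. This proves the claim.

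It follows that
$$\Delta(1,\rho)\ \le\ \Phi_x\big(-L+C\delta\sqrt L+O(\delta^2)\big)\ \le\ O(\delta^2)\,\Phi_x\ \le\ O(\delta^3).$$

**4) Conclusion.** Since $n\delta^3\to0$, Lemma 8 gives
$$\frac1N\sum_wI_w\Phi(x_w,t_w)\ \le\ I(W)\,\Phi(x_0,0)+o(1)\ =\ I(W)\,\mathbb E f\Big(\frac{G-\xi}2\Big)+o(1).$$
An output with $Z_w\le2^{-2^y}$ has $I_w=1-o(1)$ and $\Phi(x_w,t_w)\ge\Phi(y,n)=f(0)$. So the fraction of such outputs is at most
$$I(W)\,\frac{\mathbb Ef\big((G-\xi)/2\big)}{f(0)}+o(1).$$
As $K\to\infty$, we have $f(0)\to1$ and $\mathbb Ef((G-\xi)/2)\to Q(\xi)$. This proves part 1).

If $\xi>Q^{-1}(R/I(W))$, then for large $N$ every information set of rate at least $R$ contains an output with $Z_w>2^{-2^y}$. The bound on $\mathbb P_e$ now follows from (3).

For part 2), let $M(V)=\mathbb E\tanh^2(\Lambda/2)$, where $\Lambda$ is the log-likelihood ratio of $V$. Then $M(V^-)=M(V_1)M(V_2)$ and $M(V^+)\ge\max_iM(V_i)$. Moreover $H\ge1-M$ and $H(V^+)\le\min_iH(V_i)$. Hence the proof of Lemma 8 applies with $-\log M$ in place of $a$, with $H$ in place of $I$, and with the two outputs of each gate exchanged. Since $M\le2(1-Z)$, part 2) follows as part 1) did. ∎

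### C. Proof of Theorem 4

**1) The potential.** Fix $\beta'\in(0,\beta)$ and a small $\varepsilon>0$ with $\beta'+2\varepsilon<\beta$. Put
$$\Theta=2/\varepsilon,\qquad T=(1+\varepsilon)n,\qquad y=x_0+\beta'T,\qquad\gamma(\theta)=1-\log(1+2^{-\theta}),$$
and define
$$\Psi(x,t)=\min_{0\le\theta\le\Theta}2^{-\theta(x-y)-(\gamma(\theta)+\varepsilon)(T-t)}.$$
Then $0<\Psi\le1$, and $\Psi$ is nonincreasing in $x$. For $d,g\ge0$,
$$\Psi(x,t-d)\le2^{-\varepsilon d}\,\Psi(x,t),\qquad\Psi(x+g,t)\ge2^{-\Theta g}\,\Psi(x,t).\tag{8}$$
Let $\eta=1-2^{-\varepsilon}$ and $c=\eta/\Theta$. We show that $\Phi=1-\Psi$ is $(c,0)$-admissible for large $n$.

**2) Condition (B).** By (8) and $r\le c\lambda$,
$$\Psi\big(x_2+\log(1+r),t\big)\ \ge\ (1-\eta\lambda)\,\Psi(x_2,t).$$
If $d_2\ge1$, the right side is at least $\Psi(x_2,t_2)$, and we are done. If $d_1\ge1$, the loss $\eta\lambda\Psi(x_2,t)$ is covered by
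$$\lambda\big[\Psi(x_1,t)-\Psi(x_1,t_1)\big]\ \ge\ \eta\lambda\,\Psi(x_1,t)\ \ge\ \eta\lambda\,\Psi(x_2,t).$$

**3) Condition (A).** Let $\theta$ attain the minimum at $(x_1,t)$, and write $\gamma=\gamma(\theta)$ and $\Psi_0=\Psi(x_1,t)$. Using this $\theta$ at both inputs gives
$$\Psi(x_1,t_1)+\Psi(x_2,t_2)\ \le\ \Psi_0\big[\sigma^{\gamma+\varepsilon}+(1-\sigma)^{\gamma+\varepsilon}\rho^\theta\big].$$

The function $\gamma(\cdot)$ is strongly concave on $[0,\Theta]$, and $T-t\ge\varepsilon n$. So the optimal parameter, which equals $-\partial_x\log\Psi$, is $O(1/n)$-Lipschitz in $x$. Since $\rho\ge c^2$, the plus output lies at bounded distance from $x_1$. Hence
$$\Psi(x_1,t)+\Psi\big(x_2+\log(1+\rho),t\big)=\Psi_0\Big[1+\Big(\frac\rho{1+\rho}\Big)^\theta+O(1/n)\Big].$$

By compactness, it remains to prove the strict inequality
$$\sigma^{\gamma+\varepsilon}+(1-\sigma)^{\gamma+\varepsilon}\rho^\theta<1+\Big(\frac\rho{1+\rho}\Big)^\theta\tag{9}$$
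for all $\sigma\in[0,1]$, $\rho\in[c^2,1]$ and $\theta\in[0,\Theta]$. It is clear for $\sigma\in\{0,1\}$. Otherwise put $q=1/(1-\gamma)$ and $b=\rho^\theta\in[0,1]$. By Hölder's inequality, the left side of (9) is strictly below $(1+b^q)^{1/q}$. This is a convex function of $b$. It equals $1$ at $b=0$, and it equals $2^{1-\gamma}=1+2^{-\theta}$ at $b=1$. So it is at most $1+(\rho/2)^\theta$, and (9) follows.

**4) Conclusion.** Total capacity is conserved, so Lemma 8 gives
$$\sum_wI_w\Psi(x_w,t_w)\ \ge\ N\,I(W)\,\Psi(x_0,0)-o(1).$$
Since $\theta\beta'+\log(1+2^{-\theta})\ge h_2(\beta')$ for all $\theta$, we have $\Psi(x_0,0)\ge2^{-T(1-h_2(\beta')+\varepsilon)}$.

By (3), every $w\in\mathcal I$ has $a_w\ge N^\beta/2-1$. For large $n$ this gives $x_w\ge y+\varepsilon n$, and therefore $\Psi(x_w,t_w)\le N^{-2}$. It also gives $\sum_{w\in\mathcal I}H_w=o(1)$. Conservation of capacity reads
$$N\big(I(W)-R\big)=\sum_{w\notin\mathcal I}I_w-\sum_{w\in\mathcal I}H_w.\tag{10}$$
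Combining these facts,
$$N\big(I(W)-R\big)\ \ge\ I(W)\,N^{1-(1+\varepsilon)(1-h_2(\beta')+\varepsilon)}-o(1).$$
Now let $\varepsilon\to0$ and $\beta'\to\beta$. ∎

### D. Proof of Theorem 5

Write $v(z)=z(1-z)$ and $\nu=1/\log(8/3)=1-1/\mu_0$. The following lemma is proved in the Appendix.

**Lemma 9.** *For $z_1,z_2\in(0,1)$, put*
$$A=v(z_1z_2),\qquad B=v(z_1+z_2-z_1z_2),\qquad S=v(z_1)+v(z_2).$$
*Then:*

- *(a) $A+B=S-2v(z_1)v(z_2)$ and $v(z_1)v(z_2)\le\min(A,B)$;*
- *(b) $A^\nu+B^\nu\ge S^\nu$.*

Part (b) alone would control $\sum_wv(H_w)^\nu$, which might be dominated by outputs that are already well polarized. We therefore cap the potential. Fix $b\in(\nu,1)$. For a constant $K=K(b)$ chosen below, put
$$\Gamma(v,\tau)=\min\{v^\nu\tau^{1-\nu},\ Kv^b\tau^{1-b}\}.$$
We show that no gate decreases $\sum_w\Gamma(v(H_w),s_w/N)$.

Let the inputs have entropies $z_1,z_2$ and cone sizes $\tau_1N,\tau_2N$. Put $\tau=\tau_1+\tau_2\le1$ and $g=\Gamma(\cdot,\tau)$. The function $\Gamma$ is concave and homogeneous of degree one, hence superadditive. So the inputs contribute at most $g(S)$.

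By (1), the output entropies have sum $z_1+z_2$ and lie in $[z_1z_2,\ z_1+z_2-z_1z_2]$. Since $g\circ v$ is concave, the outputs contribute at least $g(A)+g(B)$. It remains to prove
$$g(A)+g(B)\ge g(S).\tag{11}$$

The ratio $g(v)/v^b$ is nonincreasing and $A,B\le S$. Hence (11) holds whenever $A^b+B^b\ge S^b$. Rename the two numbers so that $A\le B$. Lemma 9(a) gives
$$S\le B+3A,\qquad A+B\ge S(1-S/2).$$
Let $r_b=3^{-1/(1-b)}$. There are three cases.

- If $A\le r_bB$, then $A^b+B^b\ge B^b(1+3A/B)\ge S^b$.
- If $A>r_bB$, then $A^b+B^b\ge(1+c_b)(A+B)^b$ for some $c_b>0$. So there is $S_b>0$ such that $A^b+B^b\ge S^b$ whenever also $S\le S_b$.
- If $A>r_bB$ and $S>S_b$, then $A,B,S\ge v_b:=r_bS_b/4$. Choose $K=v_b^{\nu-b}$. Then $g(v)=v^\nu\tau^{1-\nu}$ for all $v\ge v_b$, and (11) is Lemma 9(b).

For large $N$, the initial value of the potential is $v(H(W))^\nu N^\nu$. Therefore, summing over the outputs,
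$$v(H(W))^\nu N^\nu\ \le\ K\sum_wv(H_w)^b\ \le\ KN^{1-b}\Big(\sum_wv(H_w)\Big)^b.$$
Letting $b\to1$ gives $\sum_wv(H_w)\ge N^{\nu-o(1)}$. This is the first claim.

Under (4), the bound (2) and the concavity of $h_2$ give $\sum_{w\in\mathcal I}H_w\le Nh_2(1/N)\le\log(eN)$. Since $v(H_w)\le\min(I_w,H_w)$, identity (10) yields
$$N\big(I(W)-R\big)\ \ge\ \sum_wv(H_w)-2\log(eN).\tag{12}$$
This proves the second claim. ∎

### E. Proof of Theorem 6

On $\mathrm{BEC}(z)$, a gate maps erasure probabilities $F_1,F_2$ to $F_1F_2$ and $F_1+F_2-F_1F_2$. By induction, each $Z_w$ is a polynomial with $Z_w(0)=0$, $Z_w(1)=1$ and $Z_w'>0$ on $(0,1)$. We regard it as a distribution function, with differential entropy
$$\mathsf h(F)=-\int_0^1F'\ln F'\,dz.$$
A gate then replaces two independent random variables by their maximum and their minimum. The next lemma, proved in the Appendix, says that identically distributed inputs lose the most entropy.

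**Lemma 10.** *For any two such polynomials $F_1,F_2$,*
$$\mathsf h(F_1)+\mathsf h(F_2)-\mathsf h(F_1F_2)-\mathsf h(F_1+F_2-F_1F_2)\ \le\ 2\ln2-1,$$
*with equality when $F_1=F_2$.*

The initial wires have entropy $0$. By Lemmas 7 and 10, the outputs satisfy
$$\frac1N\sum_w\mathsf h(Z_w)\ \ge\ -\frac n2\,(2\ln2-1)\ =\ -\chi\ln N.$$
Arıkan's network attains equality here. Jensen's inequality for the probability measure $F'\,dz$ gives
$$\int_0^1v(F)\,dz\ \ge\ \exp\int_0^1F'\ln\frac{v(F)}{F'}\,dz\ =\ e^{-2+\mathsf h(F)}.$$
Averaging over the outputs and using the convexity of the exponential proves the first claim. Integrating (12) over $z$ proves the second. ∎

## IV. Appendix

### A. Proof of Lemma 9

Let $P=z_1z_2$, $M=z_1+z_2-z_1z_2$, $k=M(1-P)$ and $m=v(z_1)v(z_2)$. Direct expansion gives
$$A+B=S-2m,\qquad AB=km,\qquad k=S+m+(z_1-z_2)^2.$$
In particular $k\ge\max(A,B)$, which proves (a).

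Put $\alpha=A/k$ and $\beta=B/k$. Then $S/k=\alpha+\beta+2\alpha\beta$ and $\alpha+\beta+3\alpha\beta\le1$. With $p=1/\nu=\log(8/3)$, part (b) becomes
$$(\alpha^\nu+\beta^\nu)^p\ \ge\ \alpha+\beta+2\alpha\beta.\tag{13}$$

Consider $\varphi(X)=1-X^p-(1-X)^p-X(1-X)$ on $[0,\frac12]$. Since $2^{1-p}=\frac34$, we have $\varphi(0)=\varphi(\frac12)=\varphi'(\frac12)=0$. The second derivative increases from $-\infty$ to $2-3p(p-1)>0$. So $\varphi$ is first concave and then convex. It is nonnegative on the convex part, by tangency at $\frac12$, and hence also on the concave part. By symmetry and homogeneity,
$$(X+Y)^p\ \ge\ X^p+Y^p+XY(X+Y)^{p-2}\qquad(X,Y>0).$$

Take $X=\alpha^\nu$ and $Y=\beta^\nu$. Then (13) follows once we show $(\alpha\beta)^{1-\nu}(X+Y)^{2-p}\le\frac12$. Let $r=\alpha+\beta$. Since $X+Y\le2(r/2)^\nu$ and $2^{2-p}=\frac32$, it is enough to prove
$$(\alpha\beta)^{1-\nu}\,(r/2)^{2\nu-1}\ \le\ \tfrac13.$$

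If $r\le\frac23$, use $\alpha\beta\le(r/2)^2$. The left side is then at most $r/2\le\frac13$.

If $r\ge\frac23$, use $\alpha\beta\le(1-r)/3$. The function $\big(\frac{1-r}3\big)^{1-\nu}\big(\frac r2\big)^{2\nu-1}$ is decreasing for $r\ge2-p=0.58\ldots$, and it equals $\frac13$ at $r=\frac23$. ∎

### B. Proof of Lemma 10

Let $m=(F_1+F_2)/2$ and $\delta=(F_1-F_2)/2$. We use $m\in[0,1]$ as the independent variable and denote derivatives in $m$ by a dot. Note that $|\delta|\le\min(m,1-m)$ and $|\dot\delta|\le1$.

The input densities split their sum $F_1'+F_2'$ in the proportions $\alpha$ and $1-\alpha$. The output densities split the same sum in the proportions $\beta$ and $1-\beta$. Here
$$\alpha=\frac{1+\dot\delta}2,\qquad\beta=\alpha F_2+(1-\alpha)F_1=m-\delta\dot\delta.$$
Let $\eta$ and $D$ denote binary entropy and binary divergence in nats. The left side of the lemma equals
$$2\int_0^1\big[\eta(\alpha)-\eta(\beta)\big]\,dm.$$
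We have
$$\eta(\alpha)-\eta(\beta)=\ln2-\eta(m)+\eta'(m)\,\delta\dot\delta-\big[D(\alpha\|\tfrac12)-D(\beta\|m)\big].$$
The first two terms integrate to $\ln2-\frac12$. By parts, the third integrates to $\frac12\int_0^1\frac{\delta^2}{m(1-m)}\,dm$.

The map $\alpha'\mapsto\alpha'F_2+(1-\alpha')F_1$ is a binary channel that sends $\alpha$ to $\beta$ and $\frac12$ to $m$. It can be realized by ignoring its input with probability $1-2|\delta|$. Hence $D(\beta\|m)\le2|\delta|\,D(\alpha\|\frac12)$, by joint convexity of the divergence. With Pinsker's inequality this gives
$$D(\alpha\|\tfrac12)-D(\beta\|m)\ \ge\ (1-2|\delta|)\,\frac{\dot\delta^2}2\ \ge\ |1-2m|\,\frac{\dot\delta^2}2.$$

It therefore suffices to prove the Hardy-type inequality
$$\int_0^1|1-2m|\,\dot\delta^2\,dm\ \ge\ \int_0^1\frac{\delta^2}{m(1-m)}\,dm.$$
Expanding $(\dot\delta-\delta/m)^2\ge0$ gives $\dot\delta^2\ge\frac d{dm}(\delta^2/m)$. Integrating by parts,
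$$\int_0^{1/2}(1-2m)\,\dot\delta^2\,dm\ \ge\ 2\int_0^{1/2}\frac{\delta^2}m\,dm\ \ge\ \int_0^{1/2}\frac{\delta^2}{m(1-m)}\,dm.$$
The interval $[\frac12,1]$ is symmetric. If $F_1=F_2$, then $\delta=0$ and equality holds throughout. ∎
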